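# A counting proof of the strengthened Hanna Neumann inequality for virtually free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Zakharov extended the Friedman–Mineyev theorem to arbitrary subgroups of a group that is virtually a free product of left-orderable groups. We give a short proof of their theorem in full generality. Its core is a double count of certain finite subtrees of an ordered tree. This count replaces the study of axes and stabilisers in earlier arguments, and it simplifies the proof for free groups as well.

## 0. Introduction

For a free group $H$, put $\overline{\operatorname{rank}}(H)=\max(0,\operatorname{rank}(H)-1)$. Hanna Neumann's conjecture, as strengthened by Walter Neumann, is now a theorem.

**Friedman–Mineyev theorem** [Fr14], [Mi12a], [Mi12b]. *If $A$ and $B$ are subgroups of a free group $F$, and $S\subseteq F$ represents the double cosets $AsB$, then*
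$$\sum_{s\in S}\overline{\operatorname{rank}}(A\cap sBs^{-1})\le\overline{\operatorname{rank}}(A)\cdot\overline{\operatorname{rank}}(B).$$

The shortest proof known to us is Dicks's simplification [D12] of Mineyev's argument. For other treatments, see [Nos16] and [JZ17]; a recent approach to a special case appears in [Sh26]. Antolín, Martino and Schwabrow [AMS14] carried Dicks's proof over to free products of left-orderable groups, with Kurosh rank in place of rank (see also [Iv17]). Finite extensions were studied in [Za14], [ASS15] and [KP20]. Klyachko and Zakharov [KZ21] then proved an inequality containing the results of both [AMS14] and [KP20]. We state it in Section 1 as the *main theorem*, and our aim is to prove it more simply.

We keep the plan of Mineyev and Dicks. One orders the edges of a tree invariantly and singles out some *important* edges for each subgroup, so that an edge important for $A\cap B$ is important for both $A$ and $B$. The difficulty is to show that the number of orbits of important edges equals the reduced rank. In [D12], [AMS14] and [KZ21], this takes three steps. First, the pieces left after deleting the important edges are shown to have nontrivial stabilisers. Next, stabilisers of rank two or more are excluded by splicing the axes of two elements into a line with a largest edge. Finally, the rank of the subgroup is reassembled from the pieces.

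The present proof differs in two respects:

- all three steps are replaced by one double count (Section 3), which uses no axes, infinite paths, ping-pong or stabilisers of pieces;
- the passage to a finite extension is a short computation with double cosets (Section 4), so ordered forests and virtual ranks of actions are not needed.

We use two classical results, both stated in Section 2: the structure theorem for groups acting on trees (which includes the Kurosh theorem), and the orderability of free products.

The count is suggested by minimal spanning trees. Our "clusters" are the components formed in Kruskal's algorithm [Kr56]. In a locally finite tree, our important edges are Dicks's *bridges*, and the other edges form the *wired minimal spanning forest*, which is described in the same terms in [LPS06]. The cluster lemma below is a deterministic relative of the fact that this forest has expected degree two [LPS06, Theorem 3.12], which is proved there by a different argument.

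## 1. Main theorem

Throughout, $F=\mathop{*}_{i\in I}G_i$ is a free product of left-orderable groups. Ranks may equal $\infty$, and $0\cdot\infty=0$.

By the Kurosh theorem, a subgroup $H\subseteq F$ has a decomposition
$$H=\Big(\mathop{*}_{j\in J}H_j\Big)*L,\tag{1}$$
where $L$ is free and the $H_j$ represent the $H$-conjugacy classes of nontrivial subgroups of the form $H\cap fG_if^{-1}$ with $f\in F$. The *reduced Kurosh rank*
$$\bar\kappa(H)=\max\bigl(0,\ |J|+\operatorname{rank}(L)-1\bigr)$$
does not depend on the decomposition and is invariant under conjugation in $F$.

Now let $F$ have finite index in $G=Fg_1\sqcup\dots\sqcup Fg_n$. Following [KZ21], define the *virtual* and the *total virtual reduced Kurosh rank* of a subgroup $H\subseteq G$ by
$$\overline{\operatorname{rk}}(H)=\frac{\bar\kappa(H\cap F)}{|H:H\cap F|}
\qquad\text{and}\qquad
\bar{\mathbf r}(H)=\sum_{j=1}^n\overline{\operatorname{rk}}(g_jHg_j^{-1}).$$
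(In [KZ21], any finite-index subgroup of $H\cap F$ may be used in the first formula. The value is the same, by [Ku83].)

**Main theorem** [KZ21]. *Suppose that a free product $F=\mathop{*}_{i\in I}G_i$ of left-orderable groups has finite index in a group $G$. For all subgroups $A,B\subseteq G$ and every set $S\subseteq G$ of representatives of distinct double cosets $AsB$,*
$$\sum_{s\in S}\bar{\mathbf r}(A\cap sBs^{-1})\le\bar{\mathbf r}(A)\cdot\bar{\mathbf r}(B).$$
*In particular, $\bar{\mathbf r}(A\cap B)\le\bar{\mathbf r}(A)\cdot\bar{\mathbf r}(B)$.*

Two special cases should be mentioned.

- If $G=F$, then $\bar{\mathbf r}=\bar\kappa$, and we get the theorem of [AMS14].
- If all $G_i$ are infinite cyclic, then $\bar\kappa=\overline{\operatorname{rank}}$ and $\bar{\mathbf r}=n\cdot\overline{\operatorname{rk}}$. Hence subgroups of a virtually free group satisfy
$$\sum_{s\in S}\overline{\operatorname{rk}}(A\cap sBs^{-1})\le|G:F|\cdot\overline{\operatorname{rk}}(A)\cdot\overline{\operatorname{rk}}(B).$$
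For $G=F$, this is the Friedman–Mineyev theorem.

Neither case is assumed in the proof.

## 2. Actions on trees

This section collects standard facts (compare [AMS14, Section 2]). Edges are directed and actions preserve directions, but paths ignore them. Trees are nonempty. We write $X/H$ for the set of $H$-orbits in $X$. For a tree $P$, we denote by $E(P)$ its set of edges and by $V_0(P)$ its set of vertices of finite valence in $P$.

Let $T$ be the Bass–Serre tree of $F$ with vertex set $F\sqcup\bigsqcup_iF/G_i$ and edge set $F\times I$, where the edge $(f,i)$ goes from $f$ to $fG_i$. The group $F$ acts freely on the edges. The nontrivial vertex stabilisers are the conjugates of the nontrivial factors $G_i$.

*A free product of left-orderable groups is left-orderable* [Vi49], [DŠ20]. In particular, $F$ is torsion-free. Fix a left-invariant linear order on $F$ and any linear order on $I$. The lexicographic order on $E(T)=F\times I$ is then linear and $F$-invariant.

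The structure theorem [Se80, I.5.4–5.5] gives the following. *If a subgroup $H\subseteq F$ preserves a subtree $P\subseteq T$, then $H$ has a decomposition (1) in which $L\cong\pi_1(P/H)$ and the $H_j$ are the nontrivial stabilisers of suitable representatives of the $H$-orbits of vertices of $P$.* No Kurosh factor is lost by passing from $T$ to $P$: an element of $H$ fixing a vertex outside $P$ fixes the path from this vertex to $P$, and so is trivial.

By (1), $\bar\kappa(H)=0$ exactly when $H$ is cyclic or fixes a vertex of $T$. Therefore,
$$\text{if }\bar\kappa(H)=0,\text{ then }\bar\kappa(K)=0\text{ for all subgroups }K\subseteq H.\tag{2}$$

We call an $H$-invariant tree *$H$-cofinite* if it has finitely many $H$-orbits of edges.

**Kurosh-rank lemma.** *Let $H\subseteq F$ be a subgroup with $\bar\kappa(H)>0$.*

*(a) If $\bar\kappa(H)<\infty$, then $T$ has an $H$-cofinite subtree.*

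*(b) Every $H$-cofinite subtree $P\subseteq T$ is infinite and satisfies*
$$\bar\kappa(H)=|E(P)/H|-|V_0(P)/H|.$$

**Proof.** (a) Take a vertex $w$ and a basis $X$ of $L$. Choose a finite subtree $D$ containing $w$, the vertices $xw$ for $x\in X$, and the vertices fixed by the groups $H_j$. Then $hD$ meets $D$ for each $h$ in the generating set $X\cup\bigcup_jH_j$ of $H$. Hence $HD$ is connected, and it is the required subtree.

(b) The group $H$ is infinite and fixes no vertex, so $P$ has an edge and is infinite. A nontrivial stabiliser $H_v$ is infinite and permutes the edges at $v$ freely, so $v$ has infinite valence in $P$. If $H_v$ is trivial, then each $H$-orbit contains at most two edges at $v$, so $v$ has finite valence in $P$.

Thus the finite connected graph $P/H$ has $|J|+|V_0(P)/H|$ vertices, and
$$\operatorname{rank}(L)-1=|E(P)/H|-|J|-|V_0(P)/H|.$$
Adding $|J|$ to both sides gives the formula. ∎

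## 3. Actions on ordered trees

Let $P$ be an *ordered tree*, that is, a tree with a linear order on its edges. A subtree $C\subseteq P$ is *small* if only finitely many edges of $P$ have an end in $C$. A *boundary edge* of $C$ is an edge of $P$ with exactly one end in $C$.

For an edge $e$ with an end $v$, the *side* $P(e,v)$ is the subtree consisting of everything that can be reached from $v$ along edges less than $e$. An edge is *important in $P$* if neither of its two sides is small. Enlarging the tree can only enlarge the sides, so
$$\text{an edge that is important in a subtree of }P\text{ is important in }P.\tag{3}$$

**Cluster lemma.** *Let a group $H$ act on an infinite ordered tree $P$, preserving the order, freely on edges, and with finitely many orbits of edges. Then the number of orbits of important edges is $|E(P)/H|-|V_0(P)/H|$.*

**Proof.** Call a small subtree a *cluster* if each of its edges is less than each of its boundary edges. For $k=0,1,2$, let $n_k$ be the number of orbits of edges with exactly $k$ small sides. We count the orbits of clusters in two ways.

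*By the least boundary edge.* A cluster $C$ has finitely many boundary edges, and it has at least one because $P$ is infinite. Let $e$ be the least of them, and let $v$ be its end in $C$. The edges of $C$ are $<e$ and its boundary edges are $\ge e$, so $C=P(e,v)$. Conversely, a small side $P(e,v)$ is a cluster whose least boundary edge is $e$. Thus clusters correspond bijectively and equivariantly to pairs $(e,v)$ with $P(e,v)$ small, and they form
$$n_1+2n_2$$
orbits.

*By the largest edge.* The clusters without edges are the vertices of finite valence. Any other cluster $C$ has a largest edge $e$. The edges of $C$ are $\le e$ and its boundary edges are $>e$, so $C$ consists of $e$ and its two sides, both of which are small. Conversely, if both sides of $e$ are small, then together with $e$ they form a cluster whose largest edge is $e$. This correspondence is also equivariant, so the clusters form
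$$|V_0(P)/H|+n_2$$
orbits.

Comparing the two counts gives $|V_0(P)/H|=n_1+n_2=|E(P)/H|-n_0$, as required. ∎

Together, the two lemmas show that
$$\bar\kappa(H)=\text{the number of $H$-orbits of edges important in }P\tag{4}$$
whenever $\bar\kappa(H)>0$ and $P$ is an $H$-cofinite subtree of $T$.

## 4. Proof of the main theorem

**The case $G=F$.** Put $H_s=A\cap sBs^{-1}$, and discard all $s\in S$ with $\bar\kappa(H_s)=0$. If none remain, there is nothing to prove. Otherwise, $\bar\kappa(A)$ and $\bar\kappa(B)$ are positive by (2), so we may assume that both are finite. Choose an $A$-cofinite subtree $P$ and a $B$-cofinite subtree $Q$ of $T$.

The nontrivial group $H_s$ preserves both $P$ and $sQ$. These subtrees meet, since otherwise $H_s$ would fix the edges of the shortest path between them. So $P\cap sQ$ is an $H_s$-invariant subtree. As in [AMS14] and [KZ21], consider the map
$$\Phi\colon\bigsqcup_{s\in S}E(P\cap sQ)/H_s\longrightarrow E(P)/A\times E(Q)/B,\qquad (s,H_se)\longmapsto(Ae,\ Bs^{-1}e).$$

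This map is injective. Indeed, suppose that $e'=ae$ and $t^{-1}e'=bs^{-1}e$, where $a\in A$, $b\in B$ and $s,t\in S$. The action on edges is free, so $t=asb^{-1}$. Hence $t=s$ and $a=sbs^{-1}\in H_s$.

The target of $\Phi$ is finite, so each tree $P\cap sQ$ is $H_s$-cofinite. If $e$ is important in $P\cap sQ$, then, by (3) and the invariance of the order, $e$ is important in $P$ and $s^{-1}e$ is important in $Q$. Thus $\Phi$ sends orbits of important edges injectively to pairs of such orbits, and (4) gives
$$\sum_{s\in S}\bar\kappa(A\cap sBs^{-1})\le\bar\kappa(A)\cdot\bar\kappa(B).\tag{5}$$

**The general case.** For an $F$-set $X$, put
$$\rho(X)=\sum_{Fx\in X/F}\bar\kappa(F_x),$$
where $F_x$ is the stabiliser of $x$. For subgroups $A,B\subseteq F$, the orbits in $F/A\times F/B$ are represented by the points $(A,sB)$, one for each double coset $AsB$. These points have stabilisers $A\cap sBs^{-1}$. So (5) says that
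$$\rho(X\times Y)\le\rho(X)\cdot\rho(Y)\tag{6}$$
for transitive $F$-sets $X$ and $Y$. Since $\rho$ is additive on disjoint unions, (6) holds for all $F$-sets. (An analogous formulation for modules is used in [JZ17].)

Next, for every subgroup $H\subseteq G$,
$$\bar{\mathbf r}(H)=\rho(G/H).\tag{7}$$
To see this, note that a double coset $FgH$ consists of $m=|gHg^{-1}:F\cap gHg^{-1}|$ cosets $Fg_j$. Each of them contributes $\bar\kappa(F\cap gHg^{-1})/m$ to $\bar{\mathbf r}(H)$. Their total contribution is $\bar\kappa(F\cap gHg^{-1})$, which is exactly the term of $\rho(G/H)$ given by the $F$-orbit of $gH$.

Finally, let $A$, $B$ and $S$ be as in the theorem. The $G$-orbits of the points $(A,sB)\in G/A\times G/B$, for $s\in S$, are distinct, and the orbit of $(A,sB)$ is isomorphic to $G/(A\cap sBs^{-1})$. By (7) and (6),
$$\sum_{s\in S}\bar{\mathbf r}(A\cap sBs^{-1})\le\rho(G/A\times G/B)\le\rho(G/A)\cdot\rho(G/B)=\bar{\mathbf r}(A)\cdot\bar{\mathbf r}(B).\qquad∎$$
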